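\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Top}{top}

\title{Deterministic Algorithms and Hardness for Shortest Cycles\\
in Disk Graphs and Transmission Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a set $S$ of $n$ sites in the plane, each the center of a disk.
Two sites are adjacent in the \emph{disk graph} $D(S)$ if their disks meet.
In the \emph{transmission graph} $T(S)$, each site has a directed edge to all other sites in its disk.
Kaplan, Klost, Mulzer, Roditty, Seiferth, and Sharir showed that a shortest triangle in either graph, and the weighted girth of $D(S)$, can be found in $O(n\log n)$ expected time.
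They asked whether randomization can be avoided, and whether the girth of $T(S)$ is equally easy.

We address both questions.
First, we obtain all of these bounds deterministically, which is optimal.
Second, we show that the girth of $T(S)$ behaves like a problem on a dense graph with $\sqrt n$ vertices.
We compute it by min-plus products in $O(n^{1.497})$ time, with or without weights.
Conversely, an $O(n^\gamma)$ time algorithm for the weighted girth finds a minimum-weight triangle in an arbitrary $N$-vertex graph in $O(N^{2\gamma})$ time.
The same relation holds between the unweighted girth and triangle detection.
\end{abstract}

\section{Introduction}

How quickly can we find the \emph{girth} of a graph, the length of its shortest cycle?
For general graphs with $N$ vertices, this question is tied to finding triangles and to multiplying matrices~\cite{IR,RV,VW}.
In the weighted case, the relevant operation is the \emph{min-plus product} $(A\star B)_{ij}=\min_k(A_{ik}+B_{kj})$.
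Both this product and the minimum-weight triangle problem were long believed to need $N^{3-o(1)}$ time, until Alman and Vassilevska Williams~\cite{AV} gave truly subcubic algorithms.
For real weights, the best bound we know for either problem is $O(N^{2.993})$.
It is deterministic, and it appears in a preprint of Barouch Essayag and Zabokritskiy~\cite{BZ}.
Planar graphs are far easier: the girth takes linear time without weights~\cite{CL} and $O(N\log\log N)$ time with weights~\cite{LS,MNNW}.

We study two geometric graph classes.
Let $S\subset\R^2$ be a set of $n$ distinct \emph{sites}.
A site $s$ has a radius $r_s>0$, and $D_s$ denotes the closed disk of that radius around $s$.
The undirected \emph{disk graph} $D(S)$ has an edge $st$ whenever $|st|\le r_s+r_t$.
The directed \emph{transmission graph} $T(S)$ has an edge from $s$ to $t\neq s$ whenever $|st|\le r_s$.
In the weighted versions, the edge $st$ has its Euclidean length $|st|$.
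Cycles are simple and have at least three vertices, and in $T(S)$ they are directed.\footnote{With two-vertex cycles allowed, a shortest cycle of $T(S)$ is just a shortest pair of opposite edges. Indeed, on any cycle, the edge that leaves the site of least radius can be reversed.}

Kaplan et al.~\cite{KKMRSS} gave deterministic $O(n\log n)$ time algorithms for triangle detection and for the unweighted girth in $D(S)$.
Using randomization, they reached the same bound in expectation for four more problems: the shortest triangle and the weighted girth in $D(S)$, and triangle detection and the shortest triangle in $T(S)$.
There are matching lower bounds in the algebraic decision tree model~\cite{KKMRSS,Klost}.
Their paper ends with two questions.
Can a shortest triangle in $D(S)$ be found deterministically in $O(n\log n)$ time?
Does the girth of $T(S)$ admit an algorithm as efficient as that for $D(S)$?
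Since then, Klost~\cite{Klost} has continued the study of short cycles in both classes, and Klost and Mulzer~\cite{KM} have treated inputs given as abstract graphs.
Chan~\cite{Chan23} finds subgraphs of fixed size in intersection graphs of fat objects in $O(n\log n)$ time, and Chan and Yu~\cite{CY} compute the unweighted girth of a segment intersection graph in $O(n^{1.483})$ expected time.
To our knowledge, both questions have remained open, and no subquadratic algorithm for the girth of $T(S)$ was known.

We solve all four problems in $O(n\log n)$ worst-case time (Theorems~\ref{thm:disktri}, \ref{thm:diskgirth}, and~\ref{thm:transtri}).
The main step is to shrink the disks, without losing a shortest cycle, until no region contains many disks of its own size.
A well-separated pair decomposition then replaces both the randomized optimization technique~\cite{Chan99} and the batched range searching used in~\cite{KKMRSS}.

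For the second question, we give an algorithm and a reduction.
If min-plus products take $O(N^\mu)$ time, for a constant $\mu>20/7$, then the weighted and the unweighted girth of $T(S)$ take $O(n^{\mu/2})$ time (Theorem~\ref{thm:girth}).
This is $O(n^{1.497})$ by~\cite{BZ}.
For polynomially bounded ratios between the radii, the statement holds for every $\mu>2$.
In the other direction, the minimum-weight triangle problem on $N$ vertices reduces to the weighted girth of a transmission graph with $O(N^2)$ sites, and triangle detection reduces to the unweighted girth (Theorem~\ref{thm:hard}).
Thus, already an $O(n^{1.496})$ time algorithm for the weighted girth would improve the best bound we know for minimum-weight triangles.
A near-linear algorithm, even without weights, would detect triangles in general graphs in near-quadratic time.

We assume no general position.
We work on the real RAM with square roots, and unlike~\cite{KKMRSS}, our $O(n\log n)$ time algorithms do not use the floor function.
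Throughout, $\eps>0$ is an arbitrarily small constant, logarithms are binary, and squares are closed and axis-parallel.

\section{Thinning the Sites}\label{sec:thin}

To \emph{cap} the radii at $c$ means to replace each $r_s$ by $\min\{r_s,c\}$.
In both graphs, this creates no edge and keeps every edge of length at most $c$.
By the triangle inequality, it keeps every cycle of Euclidean length at most $2c$.
Hence, if there is a triangle of perimeter at most $2c$, then all shortest triangles and all shortest cycles survive.

Two sites $s,t$ are \emph{mutual neighbors}, and $st$ is a \emph{mutual edge}, if $|st|\le\min\{r_s,r_t\}$.
We call $S$ \emph{thin} if
\begin{description}
\item[(T1)] for all $x>0$, each square of side $x$ contains at most $54$ sites of radius at least $x$; and
\item[(T2)] each site has at most $500$ mutual neighbors.
\end{description}
Thinness is preserved when we delete sites or cap the radii.
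By (T1), a square of side $y$ contains $O(1+y^2/x^2)$ sites of radius at least $x$.

We use the well-separated pair decomposition of Callahan and Kosaraju~\cite{CK}, which is computed deterministically in $O(n\log n)$ time.
It consists of a binary tree of \emph{clusters} and of $O(n)$ \emph{pairs} $\{A,B\}$ of disjoint clusters.
The root is $S$, the leaves are the single sites, and each inner cluster is the disjoint union of its children.
Let $\delta(A)$ be the diameter of the bounding box of $A$.
For any two sites $s\ne t$, there is exactly one pair $\{A,B\}$ with $s\in A$ and $t\in B$, and it satisfies
\[
\delta(A),\ \delta(B)\le |st|/2 .
\]
Let $\Top(A)$ consist of the $54$ sites of largest radius in $A$, or of all of $A$ if $A$ has fewer sites.
We compute these sets bottom-up in $O(n)$ time, breaking ties by index.
They remain valid after capping, so we never change them.
The $O(n)$ elements of the sets $\Top(A)\times\Top(B)$, over all pairs $\{A,B\}$, are the \emph{candidates}.

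It is known that many mutual neighbors force a triangle~\cite{Klost,KM}.
We use this fact to choose a cap.

\begin{lemma}\label{lem:thin}
In $O(n\log n)$ time, we can cap the radii so that $S$ becomes thin and the weighted graphs $D(S)$ and $T(S)$ keep all their shortest triangles and shortest cycles.
If $T(S)$ has no triangle, then no radius changes.
\end{lemma}

\begin{proof}
Let $\lambda$ be the least number such that some site has six mutual edges of length at most $\lambda$, or $\lambda=\infty$ if there is no such number.
By this choice,
\begin{quote}
$(*)$ there are no seven sites of radius at least $x$ whose pairwise distances are at most $x$ and less than $\lambda$.
\end{quote}
Let $st$ be a mutual edge with $|st|\le\lambda$, and let $\{A,B\}$ be its pair, with $s\in A$.
If $s\notin\Top(A)$, then $s$ and six sites of $\Top(A)$ violate $(*)$ for $x=|st|$.
The same applies to $t$, so $st$ is a candidate.
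We can therefore find $\lambda$ by selecting, at each site, the sixth shortest mutual edge among the candidates.

Suppose that $\lambda<\infty$, and let $v$ have six mutual edges of length at most $\lambda$.
Two of them, $vs$ and $vt$ with $|vs|\le|vt|$, form an angle of at most $\pi/3$.
Then $|st|\le|vt|\le r_t$, so $t\to s\to v\to t$ is a triangle in $T(S)$, and hence in $D(S)$.
Its perimeter is at most $3\lambda$, and we cap the radii at $3\lambda/2$.

For (T1), we may assume that $x\le3\lambda/2$.
Cut the square into nine squares of diameter less than $x/2<\lambda$.
By $(*)$, each contains at most six sites of radius at least $x$.
For (T2), a site has at most five mutual edges shorter than $\lambda$.
Its other mutual neighbors have radius at least $\lambda$ and lie in a square of side $3\lambda$, so there are at most $9\cdot54$ of them.
\end{proof}

We call two sites $s,t$ \emph{close} if $|st|\le2\min\{r_s,r_t\}$.
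In particular, mutual neighbors are close.

\begin{lemma}\label{lem:top}
Let $S$ be thin.
If $s\in A$ and $r_s\ge\delta(A)$, then $s\in\Top(A)$.
Moreover, any two close sites form a candidate.
\end{lemma}

\begin{proof}
The cluster $A$ fits into a square of side $r_s$, so at most $54$ of its sites have radius at least $r_s$.
This proves the first claim.
The second follows, since $\delta(A),\delta(B)\le|st|/2\le\min\{r_s,r_t\}$ for the pair $\{A,B\}$ of two close sites $s,t$.
\end{proof}

\section{Finding a Shortest Triangle in a Disk Graph}

Even for thin $S$, the graph $D(S)$ can be dense, since disks of very different sizes may overlap.
We list its edges by passing each disk down the cluster tree.
If too many disks reach the same cluster, we obtain a triangle, and with it a better cap.

Let $S$ be thin, and fix a site $p_B$ in each cluster $B$.
A site $s$ \emph{touches} $B$ if
\[
r_s\ge\delta(B)\qquad\text{and}\qquad |sp_B|\le r_s+2\delta(B).
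\]
A \emph{descent} processes the clusters from the root downwards.
The \emph{in-list} of $B$ consists of the out-list of its parent and of the sets $\Top(A)$, for all pairs $\{A,B\}$.
No site occurs twice in it, because any two sites have only one pair.
We test each site of the in-list against each site of $\Top(B)$, and we report the edges of $D(S)$ found in this way.
The \emph{out-list} of $B$ consists of the sites in the in-list that touch $B$.
In a \emph{bounded} descent, each out-list keeps only its $33$ sites of smallest radius, and the others are \emph{discarded}.
A descent takes time linear in $n$ and in the total size of the out-lists.

\begin{lemma}\label{lem:descent}
An edge $st$ of $D(S)$ with $r_t\le r_s$ is reported, unless $s$ is discarded at some cluster.
\end{lemma}

\begin{proof}
Let $\{A,B\}$ be the pair with $s\in A$ and $t\in B$.
Then $\delta(A),\delta(B)\le|st|/2\le r_s$.
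By Lemma~\ref{lem:top}, $s$ is in the in-list of $B$.
Follow the path from $B$ to the leaf $\{t\}$, and let $B'$ be a cluster on it with $s$ in its in-list.
If $r_t\ge\delta(B')$, then $t\in\Top(B')$, and $st$ is reported.
Otherwise,
\[
|sp_{B'}|\le r_s+r_t+\delta(B')\le r_s+2\delta(B').
\]
Since also $\delta(B')\le\delta(B)\le r_s$, the site $s$ touches $B'$ and is passed on.
At the leaf, the first case applies.
\end{proof}

\begin{lemma}\label{lem:overflow}
Among any $33$ sites that touch a cluster $B$, there are three whose disks have a common point.
\end{lemma}

\begin{proof}
Write $\delta=\delta(B)$.
If $\delta=0$, all the disks contain $p_B$.
Otherwise, each $D_s$ has a point within distance $2\delta$ of $p_B$, and this point lies in a disk of radius $\delta$ contained in $D_s$.
These $33$ smaller disks lie in the disk of radius $4\delta$ around $p_B$, and their total area is more than twice its area.
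\end{proof}

\begin{lemma}\label{lem:sparse}
Let $S$ be any set of $n$ sites, and let $W$ be the perimeter of a shortest triangle in $D(S)$, or $W=\infty$ if there is none.
In $O(n\log n)$ time, we can find a subgraph $G$ of $D(S)$ that contains all cycles of length at most $W$, together with an acyclic orientation of $G$ of outdegree $O(1)$.
\end{lemma}

\begin{proof}
We proceed in three steps.
Each step keeps all cycles whose length is at most the perimeter of some triangle, and hence all cycles of length at most $W$.
First, we apply Lemma~\ref{lem:thin}.

Second, we run a bounded descent.
If no site is discarded, it lists all edges.
Otherwise, let $\rho$ be the least radius of a discarded site.
When this site was discarded, $33$ sites of radius at most $\rho$ were kept.
By Lemma~\ref{lem:overflow}, there is a triangle of perimeter at most $6\rho$.
We cap the radii at $3\rho$ and run a second descent, this time without discarding.
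Sites of radius less than $\rho$ move exactly as before, so each out-list has at most $33$ of them.
Any other site that touches a cluster $B$ has its radius in $[\rho,3\rho]$ and lies within distance $9\rho$ of $p_B$.
By (T1), there are $O(1)$ such sites.
Thus, the descent takes $O(n)$ time, and by Lemma~\ref{lem:descent} it lists all edges of the capped graph.
We remove duplicates.

Third, we orient each edge towards its endpoint of larger radius, breaking ties by index.
Let $\lambda'$ be the least number such that some site $v$ has six outgoing edges of length at most $\lambda'$.
If there is no such number, we are done.
Otherwise, two of these edges, $vs$ and $vt$ with $|vs|\le|vt|$, form an angle of at most $\pi/3$.
Then $|st|\le|vt|\le r_v+r_t\le r_s+r_t$, so $vst$ is a triangle of perimeter at most $3\lambda'$.
We delete all edges longer than $3\lambda'/2$.
Each site has at most five outgoing edges shorter than $\lambda'$.
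Its other outgoing edges lead to sites of radius at least $\lambda'/2$ within distance $3\lambda'/2$, and by (T1) there are $O(1)$ of those.
\end{proof}

\begin{theorem}\label{thm:disktri}
A shortest triangle in a weighted disk graph on $n$ sites can be found, if there is one, deterministically in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
In the orientation from Lemma~\ref{lem:sparse}, each triangle of $G$ has a vertex with two outgoing triangle edges.
We test all $O(n)$ pairs of edges that leave a common site.
\end{proof}

\section{Computing the Girth of a Disk Graph}

Once a shortest triangle is known, we can follow the plan of Kaplan et al.~\cite[Section~3.2]{KKMRSS}.
We give the argument in full, because the explicit graph $G$ lets us drop their grid and their general position assumption.
We need two facts.
First, a triangle-free disk graph is planar~\cite{EGLP}; see also~\cite[Lemma~2.1]{KKMRSS}.\footnote{This holds for degenerate inputs too: we can enlarge the radii slightly and then perturb the sites, without changing the graph.}
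Second, the algorithm of {\L}\k{a}cki and Sankowski~\cite{LS} finds a shortest cycle in an undirected planar graph with nonnegative weights deterministically in $O(n\log\log n)$ time.

\begin{theorem}\label{thm:diskgirth}
The weighted girth of a disk graph on $n$ sites can be computed deterministically in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
We compute $G$ and $W$ as above.
If $W=\infty$, then $G$ is planar, and we apply~\cite{LS}.
Otherwise, we call a site \emph{large} if its original radius is at least $W/6$.
The other sites span no triangle, since its perimeter would be less than $W$.
Thus, they induce a planar subgraph of $G$, and we apply~\cite{LS} to it.

For each large site $z$, we run Dijkstra's algorithm in $G$ from $z$, up to distance $W/2$.
This reaches all vertices of every cycle through $z$ of length at most $W$.
Let $d(v)$ be the distance from $z$ to $v$.
By the triangle inequality, we can choose the shortest path tree so that each reached neighbor of $z$ is a child of $z$.
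For $v\ne z$, let $b(v)$ be the child of $z$ whose subtree contains $v$.
An edge $uv$ with $u,v\ne z$ and $b(u)\ne b(v)$ closes a cycle of length $d(u)+|uv|+d(v)$.
Conversely, on a cycle through $z$ of length at most $W$, the two neighbors of $z$ have different values of $b$.
The cycle thus contains such an edge $uv$, and its length is at least $d(u)+|uv|+d(v)$.
We return the shortest of all the cycles found.

A square of diameter less than $W/3$ contains at most two large sites, as three would form a triangle shorter than $W$.
Hence, each site is reached by $O(1)$ searches.
Since $G$ has $O(n)$ edges, the searches take $O(n\log n)$ time in total.
\end{proof}

\section{Finding a Shortest Triangle in a Transmission Graph}

In a thin transmission graph, there are only $O(n)$ triangles, and we can list them all.

\begin{theorem}\label{thm:transtri}
A shortest triangle in a weighted transmission graph on $n$ sites can be found, if there is one, deterministically in $O(n\log n)$ time.
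\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:thin}, and we find the mutual neighbors of all sites by Lemma~\ref{lem:top}.
Let $s\to t\to u\to s$ be a triangle in which $s$ has the least radius.
Since $|st|\le r_s\le r_t$, the edge $st$ is mutual.
Furthermore, $|tu|\le r_t$ and $|tu|\le|us|+|st|\le r_u+r_s\le2r_u$, so $t$ and $u$ are close.
Thus, it suffices to try each candidate $(t,u)$, in both orders, with each mutual neighbor $s$ of $t$.
By (T2), these are $O(n)$ triples.
\end{proof}

\section{Computing the Girth of a Transmission Graph}\label{sec:girth}

We treat the weighted and the unweighted case together.
In the weighted case, we first apply Lemma~\ref{lem:thin}.
In the unweighted case, we stop if Theorem~\ref{thm:transtri} finds a triangle; if it does not, then $S$ is already thin.
Hence, $S$ is thin throughout this section, and we know the set $M(v)$ of mutual neighbors of each site $v$.
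Let $\Psi$ be the ratio of the largest to the smallest radius.
Capping does not increase it.

Our algorithm is a nested dissection~\cite{LRT} with min-plus products.
For segment intersection graphs, this approach was taken by Chan~\cite{Chan23} and by Chan and Yu~\cite{CY}, who also handle a smaller cut by direct searches.
In our setting, there are two obstacles.
The graph may have no small separator, because a point can lie in $\Omega(n)$ disks of different sizes.
Also, we must exclude closed walks that just go back and forth along mutual edges.

\subsection{Separators}

We separate along the boundary of a square, in the manner of Smith and Wormald~\cite{SW} and Har-Peled~\cite{HP}; see de Berg~\cite{dB} for clique-based separators in transmission graphs.
The key point is that few edges \emph{leave} a suitable square, although many may enter it.
Given a center $o$, we write $\|s\|$ for the $L_\infty$-distance from $o$ to $s$.
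An edge from $s$ to $t$ satisfies $\bigl|\|s\|-\|t\|\bigr|\le r_s$.

\begin{lemma}\label{lem:cut}
Let $L>0$, and let $U\subseteq S$ consist of $m$ sites with $\|s\|\le3L$.
In $O(m\log m)$ time, we can find $x\in[L,2L]$ such that only $O(\sqrt m)$ sites $s\in U$ satisfy $\bigl|\|s\|-x\bigr|\le r_s$.
\end{lemma}

\begin{proof}
By (T1), the $j$th largest radius in $U$ is $O(L/\sqrt j)$, once $j$ exceeds a constant.
For a uniformly random $x$, a site $s$ satisfies the condition with probability at most $\min\{1,2r_s/L\}$.
These probabilities sum to $O(\sqrt m)$.
We find the best $x$ by sorting the endpoints of the intervals $[\|s\|-r_s,\|s\|+r_s]$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $P\subseteq S$ have $m$ sites, with $m$ larger than a suitable constant.
There are a partition $P=A\cup X\cup B$ and a set $Z\subseteq S$ such that
\begin{enumerate}
\item[(i)] $|X|=O(\sqrt m)$, and both $A\cup X$ and $B\cup X$ have at most $0.99m$ sites;
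\item[(ii)] no edge leads from $A$ to $B$;
\item[(iii)] every cycle of $T(S)$ with an edge from $B$ to $A$ has a vertex in $Z$; and
\item[(iv)] $|Z|=O(\sqrt n/m^{1/4})$, and $Z=\emptyset$ if $m\ge\log^2(2\Psi)$.
\end{enumerate}
The partition can be found in $O(m\log m)$ time.
If $m<\log^2(2\Psi)$, then $Z$ takes $O(n\log n)$ further time.
\end{lemma}

\begin{proof}
We first find a center, using a quantile grid as in~\cite{HM}.
Put $\kappa=\lceil m/50\rceil$.
Draw a vertical line through every $\kappa$th site of $P$ from left to right, and a horizontal line through every $\kappa$th site from bottom to top.
Any square with $\kappa$ sites of $P$ contains one of the $O(1)$ crossings of these lines.
Choose the crossing $o$ that minimizes the $L_\infty$-distance $L$ to its $\kappa$th nearest site in $P$.
Then $L>0$, and each square of side less than $L$ has at most $\kappa-1$ sites of $P$.
Thus, at least $m/50$ sites of $P$ have $\|s\|\le L$, and at most $25(\kappa-1)\le m/2$ have $\|s\|\le2L$.

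We apply Lemma~\ref{lem:cut} to the sites of $P$ with $\|s\|\le3L$.
This gives $x\in[L,2L]$ and $O(\sqrt m)$ sites, which we put into $X$.
Next, consider the \emph{far} sites
\[
F=\{s\in P : \|s\|>3L \text{ and } r_s\ge\|s\|-2L\}.
\]
They satisfy $r_s\ge\|s\|/3$.
By (T1), for each $y>0$, there are $O(1)$ far sites with $r_s\in[y,2y]$, and $O(1)$ far sites with $\|s\|\in[y,2y]$.
Put $k=\lceil\sqrt m\,\rceil$.
If $m\ge\log^2(2\Psi)$, then $|F|=O(k)$, and we add all of $F$ to $X$.
Otherwise, we add the $O(k)$ far sites with $\|s\|\le2^{k+1}L$.
Let $A$ consist of the sites in $P\setminus X$ with $\|s\|\le x$, and let $B$ be the rest of $P\setminus X$.
We have $|A|\le m/2$ and $|B|\le49m/50$, which gives (i).

If an edge joins $A$ and $B$, in either direction, then its tail $s$ satisfies $\bigl|\|s\|-x\bigr|\le r_s$.
Since $s\notin X$, we have $\|s\|>3L$, so $s\in B\cap F$.
This proves (ii).
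It also shows that we can take $Z=\emptyset$ if $m\ge\log^2(2\Psi)$.

In the remaining case, the tail of each edge from $B$ to $A$ has $\|s\|>2^{k+1}L$, and its head has $\|t\|\le2L$.
Each site of $S$ lies in at most two of the annuli $2^{i-1}L<\|s\|\le2^{i+1}L$, for $i=1,\dots,k$.
Choose an $i$ whose annulus has at most $2n/k$ sites.
Applying Lemma~\ref{lem:cut} to these sites, with $2^iL$ in place of $L$, we get $x'\in[2^iL,2^{i+1}L]$.
Set
\[
Z=\{s\in S : \|s\|\le x'<\|s\|+r_s\}.
\]
The annulus contributes $O(\sqrt{n/k})$ sites to $Z$.
All other sites of $Z$ have $\|s\|\le2^{i-1}L<r_s$, so there are $O(1)$ of them.
This proves (iv).
Finally, a cycle with an edge from $B$ to $A$ has a vertex with $\|s\|>x'$ and a vertex with $\|s\|\le x'$.
It therefore has an edge that leaves the square $\|s\|\le x'$, and the tail of this edge is in $Z$.
\end{proof}

\subsection{Shortest Paths Without Reversals}

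We define a directed graph $H$ whose vertices are the \emph{states} $(v,p)$, with $v\in S$ and $p\in M(v)\cup\{\bot\}$.
We say that $(v,p)$ lies \emph{over} $v$.
It records from which mutual neighbor, if any, we have entered $v$.
For each edge $vw$ of $T(S)$ and each state $(v,p)$ with $p\ne w$, there is an arc from $(v,p)$ that has the same length as $vw$.
It ends in $(w,v)$ if $v\in M(w)$, and in $(w,\bot)$ otherwise.
By (T2), there are $O(1)$ states over each site.
We write $H[P]$ for the subgraph induced by the states over $P$.
All walks below have at least one arc.

Every cycle of $T(S)$ lifts to a cycle of $H$.
Conversely, a closed walk in $H$ projects to a closed walk in $T(S)$ that never has three consecutive sites $u,v,u$.
Its shortest stretch between two visits to the same site is thus a cycle with at least three vertices.
Hence, the girth of $T(S)$ is the length of a shortest closed walk in $H$.

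To search in $H$, we adapt the algorithm of Cabello and Jej\v{c}i\v{c}~\cite{CJ} for unit disk graphs.
It relies on a data structure of Agarwal, Efrat, and Sharir~\cite{AES}.
For up to $m$ red and blue points, with a weight $d(v)$ on each red point $v$, this structure maintains a red-blue pair $(v,w)$ that minimizes $d(v)+|vw|$.
It is deterministic, and insertions and deletions take $O(m^\eps)$ amortized time.

\begin{lemma}\label{lem:sssp}
Let $P\subseteq S$ have $m$ sites, and let $\alpha$ be a state over $P$.
In $O(m^{1+\eps})$ time, we can find shortest walks in $H[P]$ from $\alpha$ to all states over $P$, including $\alpha$ itself.
\end{lemma}

\begin{proof}
We run Dijkstra's algorithm.
The $O(m)$ arcs along mutual edges are handled explicitly.
The other arcs lead from every state over $v$ to $(w,\bot)$, for all $w\in P\cap D_v$ outside $M(v)\cup\{v\}$.
We build a balanced binary tree on $P$, and we call the leaf sets of its subtrees \emph{canonical}.
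By (T2), the set $P\setminus(M(v)\cup\{v\})$ is a union of $O(\log m)$ canonical sets, which we assign to $v$.

Each canonical set $U$ has a closest pair structure.
Its blue points are the sites $w\in U$ for which $(w,\bot)$ is not yet settled.
When the first state over $v$ is settled, say at distance $d(v)$, we insert $v$ as a red point into the structures assigned to $v$.
Suppose that the closest pair $(v,w)$ of a structure has $|vw|>r_v$.
Since $w$ is a nearest blue point for $v$, no blue point of this structure lies in $D_v$, and we delete $v$ from it.
We repeat this as long as possible.
Then each closest pair is an arc, and it is the best arc that its structure represents.
A heap over these arcs and the explicit ones yields the next state to settle.
There are $O(m\log m)$ updates in total.

In the unweighted case, we use breadth-first search instead.
When we scan the first state over $v$, we extract from each assigned set the blue point nearest to $v$, for as long as this point lies in $D_v$.
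In both cases, we finally examine the $O(m)$ arcs into $\alpha$ to find a shortest closed walk through $\alpha$.
\end{proof}

We already obtain an algorithm that needs no matrix products.

\begin{theorem}\label{thm:simple}
The weighted or unweighted girth of a transmission graph on $n$ sites can be computed in $O(n^{3/2+\eps})$ time by a deterministic combinatorial algorithm.
\end{theorem}

\begin{proof}
We compute the partition from Lemma~\ref{lem:sep}, and we apply Lemma~\ref{lem:sssp} to each state over $X$.
By property (ii), a cycle that avoids $X$ lies within $A$ or within $B$, so we recurse on these two sets.
A call on $m$ sites costs $O(m^{3/2+\eps})$ time, and the costs of the recursion levels decrease geometrically.
\end{proof}

\subsection{Using Min-Plus Products}

\begin{theorem}\label{thm:girth}
Suppose that the min-plus product of two real $N\times N$ matrices can be computed deterministically in $O(N^\mu)$ time, for a constant $\mu>2$.
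Then the weighted or unweighted girth of a transmission graph on $n$ sites with radius ratio $\Psi$ can be computed deterministically in time
\[
O\Bigl(n^{\mu/2}+n\cdot\min\{n^{3/7},\,\log(2\Psi)\}^{1+\eps}\Bigr).
\]
In particular, by~\cite[Theorem~1.1]{BZ}, the time is $O(n^{1.497})$ for all inputs.
\end{theorem}

\begin{proof}
Let $m_0=\min\{n^{6/7},\log^2(2\Psi)\}$, increased if necessary to a large constant that depends on $\mu$.

\smallskip\noindent\emph{The decomposition.}
We build a binary tree whose nodes are pairs $(P,Q)$, where $Q\subseteq P$ is a set of \emph{terminals}.
The root is $(S,\emptyset)$.
A node is a leaf if its \emph{size} $m=|P|$ is at most $m_0$.
Otherwise, we apply Lemma~\ref{lem:sep} to $P$ and create the children
\[
\bigl(A\cup X,\ (Q\cap A)\cup X\bigr)\qquad\text{and}\qquad\bigl(B\cup X,\ (Q\cap B)\cup X\bigr).
\]
The sizes of the children sum to at most $(1+O(m^{-1/2}))\,m$.
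Since sizes decrease geometrically, the product of these factors along any root-to-leaf path is $O(1)$.
Hence, every antichain of nodes has total size $O(n)$.
This applies to the leaves, and for each $y$ to the nodes with size in $(0.99y,y]$.
There are thus $O(n/y)$ nodes of the latter kind.
Summing geometric series, we find that there are $O(n/m_0)$ inner nodes, and that
\[
\sum|X|=O\bigl(n/\sqrt{m_0}\bigr)\qquad\text{and}\qquad\sum|Z|=O\bigl(n^{3/2}/m_0^{5/4}\bigr).
\]
If $m_0\ge\log^2(2\Psi)$, all the sets $Z$ are empty, and the tree takes $O(n\log^2n)$ time to build.
Otherwise, $m_0\ge n^{6/7}$, so the sets $Z$ have $O(n^{3/7})$ sites in total, and the tree takes $O(n^{8/7}\log n)$ time.

\smallskip\noindent\emph{The algorithm.}
We record the lengths of various closed walks in $H$, and we return the minimum.
It suffices to show that some recorded value is at most the girth.
First, we apply Lemma~\ref{lem:sssp}, in all of $H$, to each state over each set $Z$.
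This takes $O(n^{10/7+\eps})$ time, and no time if all these sets are empty.
Let $C$ be the lift of a shortest cycle of $T(S)$.
We may now assume that $C$ avoids all the sets $Z$.
By Lemma~\ref{lem:sep}(ii) and~(iii), at no inner node does an arc of $C$ join $A$ and $B$, in either direction.

A \emph{piece} for $(P,Q)$ is a subwalk of $C$, possibly all of $C$, that lies over $P$, has both ends over $Q$, and has no interior state over $Q$.
Bottom-up, we compute for each node a matrix $K_P$, indexed by the states over $Q$, such that
\begin{enumerate}
\item[(a)] each finite entry $K_P[\alpha,\beta]$ is the length of a walk in $H$ from $\alpha$ to $\beta$; and
\item[(b)] $K_P[\alpha,\beta]$ is at most the length of any piece from $\alpha$ to $\beta$.
\end{enumerate}
At a leaf, we get $K_P$ by applying Lemma~\ref{lem:sssp} in $H[P]$ to each state over $Q$.
We also record the girth of $T(P)$, using Theorem~\ref{thm:simple}.

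At an inner node, let $K$ be the entrywise minimum of the matrices of the two children, padded with $\infty$ so that it is indexed by the states over $Q\cup X$.
Let $Y=X\setminus Q$.
We name blocks of $K$ by the corresponding sets of sites, and we let $K_{YY}^*$ be the distance matrix of $K_{YY}$, with zeros on the diagonal.
We set
\[
K_P=\min\bigl\{K_{QQ},\ K_{QY}\star K_{YY}^*\star K_{YQ}\bigr\},
\]
and we record the least diagonal entry of $K_{YY}\star K_{YY}^*$.
Property (a) is immediate.
For (b), cut a piece at its states over $Y$.
No part has an interior state over $Q\cup X$, and no arc of $C$ joins $A$ and $B$.
Thus, each part is a piece for one of the children, and (b) follows.

Now start at the root, where $C$ lies over $P\setminus Q$.
If $C$ avoids $X$, it lies over $A$ or over $B$, and hence over the nonterminals of a child, to which we move.
If we reach a leaf, the value recorded there is at most the length of $C$.
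Otherwise, we reach a node where $C$ avoids $Q$ and meets $Y$.
Cutting $C$ at its states over $Y$ gives pieces for the children.
Hence, a diagonal entry of $K_{YY}\star K_{YY}^*$ is at most the length of $C$.
This proves correctness.

\smallskip\noindent\emph{The running time.}
Write $\ell=|Q|$.
The two children of a node have at most $\ell+2|X|$ terminals together, so the leaves have $O(n/\sqrt{m_0})$ terminals in total.
A leaf costs $O(m^{3/2+\eps}+\ell m^{1+\eps})$ time, and all leaves together cost $O(n\,m_0^{1/2+\eps})$.

Put $\nu=\mu/2-1>0$.
At an inner node, $K_{YY}$ has order $O(\sqrt m)$.
Its distance matrix costs asymptotically no more than one product~\cite[Section~5.9]{AHU}; in each product, we represent $\infty$ by a sufficiently large number.
We split the other products into square blocks of order $\sqrt m$.
The node thus costs
\[
O\bigl((1+\ell/\sqrt m)^2\,m^{\mu/2}\bigr)\le c\,(m^{1+\nu}+\ell^2m^\nu)
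\]
time, for a constant $c$.
Fix $\theta$ with $0.99^\nu<\theta<1$.
Since $m>m_0$ is large, the parameters $(m_1,\ell_1)$ and $(m_2,\ell_2)$ of the children satisfy
\begin{align*}
m_1^{1+\nu}+m_2^{1+\nu}&\le(0.99m)^\nu\bigl(m+O(\sqrt m)\bigr)\le\theta m^{1+\nu},\\
\ell_1^2m_1^\nu+\ell_2^2m_2^\nu&\le(0.99m)^\nu\bigl(\ell+O(\sqrt m)\bigr)^2\le\theta\ell^2m^\nu+c'm^{1+\nu},
\end{align*}
for a constant $c'$.
By induction, the inner nodes in the subtree of $(P,Q)$ cost at most $a\,m^{1+\nu}+b\,\ell^2m^\nu$, where $b=c/(1-\theta)$ and $a=(c+bc')/(1-\theta)$.
At the root, this is $O(n^{\mu/2})$.
Adding up all terms and rescaling $\eps$ gives the theorem.
\end{proof}

\section{Hardness of the Girth in Transmission Graphs}

We embed matrices into grids of crossing paths, as Abboud and Dahlgaard~\cite{AD} did for dynamic problems in planar graphs.
What makes our static problem hard is that a crossing in a transmission graph can be one-way.
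A path of large disks has edges into a path of small disks that it crosses, but there are no edges back.

\begin{lemma}\label{lem:embed}
Let $w_0,\dots,w_3$ be $N\times N$ matrices with entries in $[0,1]$, and let
\[
w^*=\min_{i_0,\dots,i_3}\ \sum_{a=0}^3w_a(i_{a-1},i_a),
\]
where subscripts are taken modulo $4$.
In $O(N^2)$ time, we can construct $O(N^2)$ sites with radii in $[6/7,4]$, and a number $\Gamma$, such that the weighted girth of their transmission graph is $4\Gamma+w^*$.
If all entries are $0$ or $1$, we can achieve the same for the unweighted girth.
\end{lemma}

\begin{proof}
We treat both cases at once.
In the unweighted case, the \emph{length} of a path is its number of edges.
We put $\iota=20$ in the weighted case and $\iota=5$ in the unweighted case.

\smallskip\noindent\emph{Tolls.}
A \emph{toll} of value $\tau\in[0,2]$ is a sequence of sites that advances by $12$ along a horizontal line and has length $12+\tau$.
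In the unweighted case, $\tau$ is an integer, and we take $12+\tau$ equal steps.
In the weighted case, we take $12$ unit steps, and we raise the sites at offsets $3$, $6$, and $9$ until the six steps incident to them have Euclidean length $1+\tau/6$.
In either case, each step has horizontal width at least $6/7$ and Euclidean length at most $4/3$, and no site is raised by more than $1$.

\smallskip\noindent\emph{Wires.}
Put $q=22N+1$, $R=6q+2$, and $c_j=R+20j$, for $j=0,\dots,N$.
All $c_j$ are multiples of $4$.
Define $w_a(0,i)=0$.
For $a\in\{0,\dots,3\}$ and $i\in\{1,\dots,N\}$, the \emph{wire} $(a,i)$ is a sequence of sites.
We lay it out from left to right along the line $y=-c_i$, in three parts.
\begin{itemize}
\item The \emph{entry part} runs from $x=-c_N-4$ to $x=-R-4$.
For $h=N,\dots,1$, it takes eight unit steps from $-c_h-4$ to $-c_h+4$, followed by a toll of value $1+w_a(h,i)-w_a(h-1,i)$.
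\item The \emph{middle part} continues with $q$ tolls, whose values are integers that sum to $(21+\iota)(N-i)\le2q$.
It then takes four steps of widths $3/2$, $2$, $3$, and $7/2$, ending at $x=R+2$.
\item The \emph{exit part} continues with steps of width $4$, up to $x=c_N+2$.
\end{itemize}
The radius of a site is its distance to the next site of the wire, and the last site has radius $4$.
Finally, we rotate the wire counterclockwise about the origin by $a\cdot\pi/2$.
Each of the $4N$ wires has $O(N)$ sites.

\smallskip\noindent\emph{The edges.}
Within a wire, each site has an edge to its successor, possibly one to its predecessor, and no others.
For radii up to $4/3$, this holds because two consecutive steps have total width at least $12/7$.
For the later sites, of radii $3/2,\,2,\,3,\,7/2,\,4,\,4,\dots$, the wire continues in a straight line, and each radius is less than the total width of the two preceding steps.

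All radii are at most $4$, and parallel wires are at distance at least $19$.
Thus, edges between different wires occur only where the exit part of a wire $(a-1,h)$ crosses the entry part of a wire $(a,i)$.
By symmetry, take $a=0$, so that the crossing is at $(-c_h,-c_i)$.
The only sites of the two wires within distance $4$ of the other wire's sites are
\[
(-c_h,\,-c_i\pm2)\ \text{ on } (3,h)\qquad\text{and}\qquad(-c_h+k,\,-c_i),\ k=-3,\dots,3,\ \text{ on } (0,i).
\]
The former two have radius $4$, and the latter seven have radius $1$.
So there are edges from both of the former to all of the latter, and none in the other direction.
We call the earlier of the two sites the \emph{$i$th exit} of $(a-1,h)$, and the last of the seven sites the \emph{$h$th entry} of $(a,i)$.
The edge from this exit to this entry is a \emph{turn}.

\smallskip\noindent\emph{The cycles.}
No wire contains a cycle.
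Hence, each cycle passes through wires with $a=0,1,2,3$ in cyclic order, for some number $t\ge1$ of rounds.
On each visit to a wire, it moves forward from the entry part to the exit part.
Consequently, whenever it changes wires, it passes through the corresponding exit just before, and through the corresponding entry just after.
Replacing the stretch between them by the turn does not increase the length.
It remains to compute the lengths of closed walks that change wires only at turns.

Follow the wire $(a,i)$ from its $h$th entry, at $x=-c_h+3$ before the rotation, to its $j$th exit, at $x=c_j-2$, and then take the turn.
The tolls in the entry part telescope, so this part contributes $21h-7+w_a(h,i)$.
The tolls in the middle part contribute $12q+(21+\iota)(N-i)$.
The remaining steps and the turn contribute $\iota j+6+\sqrt{13}$ in the weighted case, and $\iota j+4$ in the unweighted case.
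The total is
\[
\Gamma+21(h-i)+\iota(j-i)+w_a(h,i),
\]
where $\Gamma=12q+41N-1+\sqrt{13}$ or $\Gamma=12q+26N-3$, respectively.
Along a closed walk, the terms $21(h-i)$ and $\iota(j-i)$ cancel.
Thus, each choice of $i_0,\dots,i_3$ gives a cycle of length $4\Gamma+\sum_aw_a(i_{a-1},i_a)$, and each cycle with one round is at least as long as one of these.
A cycle with $t\ge2$ rounds has length at least $8\Gamma>4\Gamma+4\ge4\Gamma+w^*$.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $\gamma\ge1$.
If the weighted girth of transmission graphs on $n$ sites can be computed in $O(n^\gamma)$ time, then the minimum weight of a triangle in an $N$-vertex graph with real edge weights can be computed in $O(N^{2\gamma})$ time.
If the unweighted girth can be computed in $O(n^\gamma)$ time, then triangles in $N$-vertex graphs can be detected in $O(N^{2\gamma})$ time.
Both statements hold even if the girth algorithm works only for radii in $[6/7,4]$.
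\end{theorem}

\begin{proof}
We shift and scale the edge weights into $[0,1/4]$.
For triangle detection, we give all edges weight $0$.
Let $w_0=w_1=w_2$ be the weight matrix, with entry $1$ for non-edges and on the diagonal.
Let $w_3$ have entry $0$ on the diagonal and $1$ elsewhere.
Then $w^*<1$ exactly if the graph has a triangle, and in this case $w^*$ is the minimum triangle weight.
Now apply Lemma~\ref{lem:embed}.
\end{proof}

Vassilevska Williams and Williams~\cite{VW} showed that a truly subcubic combinatorial algorithm for triangle detection yields one for Boolean matrix multiplication.
Unless such algorithms exist, the exponent $3/2$ in Theorem~\ref{thm:simple} is the best possible for combinatorial algorithms, with or without weights.

\section{Conclusion}

Randomization is not needed for any of the $O(n\log n)$ bounds of Kaplan et al.
The girth of a transmission graph is of a different nature: its weighted version lies between the minimum-weight triangle problem and the min-plus product on $\sqrt n$ vertices.
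The best bounds we know for these two problems coincide, but we do not prove that their exponents are equal.
Two further gaps remain.
Theorem~\ref{thm:girth} has an additive term of up to $n^{10/7+\eps}$, which would matter if $\mu$ dropped to $20/7$ and the radius ratio is superpolynomial.
Can it be removed?
For the unweighted girth, our algorithm uses min-plus products, while our reduction starts only from triangle detection.
Does ordinary matrix multiplication suffice?

\end{document}
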